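\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{teor}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\hp}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp curvature conditions for constant mean curvature graphs on exterior domains of the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which curves of $\hp$ bound a graph of constant mean curvature $h\in(0,\frac12]$ over their exterior. We remove the convexity and deformability hypotheses from the existence theorem of Citti and Senni, and we obtain ends bounded by curves of any size under explicit bounds on the geodesic curvature $k$. For small $h$ we determine exactly which bounds $\kappa_1\le k\le\kappa_2$ are sufficient. We also prove that horosphere convexity alone is never sufficient: the horosphere convex sets whose boundary spans such a graph are nowhere dense.
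\end{abstract}

\section*{Introduction}
An end of constant mean curvature with a given planar boundary can be sought as a graph over the exterior of that curve. An exterior domain is not convex, so the Dirichlet problem may have no solution \cite{F}; for minimal surfaces of $\R^3$ see Kutev and Tomi \cite{KT}. When the boundary lies on a surface which already has the required mean curvature there is a trivial solution to start from, as in the work of Klaser, Nunes and Ripoll \cite{KNR}. There is no such solution for a positive mean curvature $h$ and a curve in a slice of $\hp\times\R$.

Let $0<h\le\frac12$, let $K\subset\hp$ be compact and let $\Omega=\hp\setminus K$. We look for $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ with
\begin{equation}
Q(u):=\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=2h\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{D}
\end{equation}
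We call (E) the same problem with the further requirement that $u\to+\infty$ at infinity. When we speak of these problems for a Jordan curve, $K$ is the region it bounds. Its geodesic curvature $k$ is taken positive on circles.

For circles the solutions are the rotational surfaces of Sa Earp and Toubiana \cite{ST}. Non rotational solutions were constructed by Elbert, Nelli and Sa Earp \cite{ENS} for $h=\frac12$, and by Citti and Senni \cite{CS} for $h<\frac12$. The theorem of \cite{CS} has three hypotheses. The curve is $r$-admissible, which means that it satisfies an interior circle condition of radius $r$ and lies in a narrow annulus of inner radius $r$. It is horosphere convex, that is $k>1$. Finally it can be deformed into a circle keeping these two properties. Later work on related Dirichlet problems concerns compact annuli \cite{KST}, domains contained in strips \cite{AK} and entire graphs \cite{DP}.

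We prove three existence results. Theorem \ref{t:annulus} contains the theorem of \cite{CS}. It needs no convexity, no deformation and no assumption on the topology of $K$, and the annulus is at least twice as wide. Theorem \ref{t:pinch} dispenses with the annulus. It shows for instance that, for every $h\in(0,\frac12]$, problem (E) is solvable for all smooth Jordan curves satisfying one of the conditions
\[
-\frac14\le k\le\frac1h,\qquad 0\le k\le\frac3{2h},\qquad 1\le k\le\frac3h .
\]
Theorem \ref{t:limit} reaches the lower bound $k\ge-1$ for small $h$.

It is natural to ask whether every horosphere convex curve bounds a solution. Theorem \ref{t:generic} says that this is false for every $h$, even for real analytic curves $C^1$ close to a circle and with no condition at infinity. Together with a second counterexample, this gives our main result, Theorem \ref{t:main}:
\begin{quote}\itshape
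Let $\kappa_1<\kappa_2\le+\infty$ and $\kappa_2>1$. If $\kappa_1\ge-1$ and $\kappa_2<+\infty$, then for all small $h$ every smooth Jordan curve with $\kappa_1\le k\le\kappa_2$ bounds a solution of {\rm(E)}. In all other cases, for every $h$, some such curve bounds no solution of {\rm(D)}.
\end{quote}
We do not determine the best pinching constants for a fixed value of $h$.

Existence is obtained by Perron's method, and does not use the estimates of \cite{CS}. Placing rotational barriers on interior circles is an idea of \cite{ENS,CS,KST}; here we use the lower ones only up to their minimum and join them to a global subsolution. Vertical barriers as a tool for non existence go back to Finn \cite{F}, see also \cite{Se}. The proof of Theorem \ref{t:generic} is of a different kind. Many small corners force a limit of solutions to have zero normal derivative, and this is incompatible with a non analytic boundary. It draws on the study of re-entrant corners \cite{EL}, on the method of divergence lines \cite{M} and on the analyticity of free boundaries \cite{KN}, although we prove directly what we need.

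Section one fixes the notation and the results we quote. Section two contains the geometric tools. Sections three and four are devoted to existence and to non existence.

\section{Hyperbolic setting}
Throughout, $a=2h\in(0,1]$. We write $\rho_p$ for the distance from a point $p$, $d_K$ for the distance from a set $K$, and $B(p,R)$ for a closed disc. A convex body is a compact convex set with interior points.

Solutions of $Q(u)=a$ are real analytic, and the difference of two solutions obeys the strong maximum principle and Hopf's lemma. We also use the following results.
\begin{itemize}
\item (Spruck \cite{Sp}.) On small discs the equation is solvable for all continuous boundary data. If $u$ is a solution on $B(x,\eta)$, $\eta\le1$, then $|\nabla u(x)|$ is bounded in terms of $\eta^{-1}\operatorname{osc}u$.
\item (Rosenberg, Souam and Toubiana \cite{RST}.) On a stable two-sided surface of constant mean curvature in $\hp\times\R$, the second fundamental form has norm at most $C/\min\{1,\eta\}$ at points whose intrinsic distance from the boundary is at least $\eta$. The constant $C$ is universal.
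\end{itemize}

A continuous function $v$ is called a \emph{subsolution} if for each point $x$ there is a $C^2$ function $\varphi$ with $\varphi(x)=v(x)$, and with $\varphi\le v$ and $Q(\varphi)\ge a$ near $x$. For \emph{supersolutions} both inequalities are reversed.

\begin{prop}\label{p:perron}
Let $\underline u\le\overline u$ be a subsolution and a supersolution on $\Omega$. Assume that $|\underline u|,|\overline u|\le Cd_K$ near $K$ and that $\underline u\to+\infty$ at infinity. Then {\rm(E)} has a solution $u$. If $K$ is a smooth domain, then $u\in C^\infty(\overline\Omega)$.
\end{prop}
\begin{proof}
By the strong maximum principle, subsolutions and supersolutions satisfy the comparison principle with solutions on discs. Spruck's results provide the liftings and the compactness required by Perron's method \cite[Section 2.8]{GT}. We obtain a solution with $\underline u\le u\le\overline u$, and it solves (E). The gradient estimate on $B(x,d_K(x)/2)$ shows that $\nabla u$ is bounded near $K$. Hence $u$ is a Lipschitz solution of a uniformly elliptic equation in divergence form with zero boundary values, and it is smooth up to a smooth boundary \cite[Chapter 4]{LU}.
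\end{proof}

\subsection{Invariant solutions}
Put $g(w)=w/\sqrt{1-w^2}$. If $s$ is smooth with $|\nabla s|=1$, and $f'=g(w)$, then
\begin{equation}\label{e:Q}
Q(f(s))=w'(s)+w(s)\,\Delta s .
\end{equation}
Let $J_\kappa(t)=\cosh t+\kappa\sinh t$. For $\kappa>1$, $|\theta|\le1$, and also for $\kappa=0$, $\theta=-1$, define
\[
w_{\kappa,\theta}(t)=\frac{a\,(J_\kappa'(t)-\kappa)+\theta}{J_\kappa(t)},\qquad f_{\kappa,\theta}(t)=\int_0^t g(w_{\kappa,\theta}).
\]
The function $w=w_{\kappa,\theta}$ solves $w'+wJ_\kappa'/J_\kappa=a$ with $w(0)=\theta$. It satisfies $|w|<1$ for $t>0$ and tends to $a$ at infinity. If $|\theta|=1$ then $w'(0)\neq0$, so the integral converges.

For $\kappa=\coth r$ we have
\begin{equation}\label{e:rot}
w_{\kappa,\theta}(\rho-r)=\frac{a\cosh\rho-a\cosh r+\theta\sinh r}{\sinh\rho},
\end{equation}
and $f_{\kappa,\theta}(\rho_p-r)$ is one of the rotational solutions of \cite{ST}.

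For $0<\theta\le1$ the function $f_{\kappa,-\theta}$ decreases on $[0,\delta]$, where
\begin{equation}\label{e:delta}
J_\kappa'(\delta)=\kappa+\theta/a .
\end{equation}
Then it increases to $+\infty$, vanishing at one point $\delta^*>\delta$. Both $\delta$ and $\delta^*$ are continuous in $\theta$. For $\kappa=\coth r$ and $\theta=1$ we set
\[
R_0=r+\delta=\operatorname{arccosh}\Big(\cosh r+\frac{\sinh r}{2h}\Big),\qquad R_1=r+\delta^* .
\]
Thus the rotational surface which leaves the circle of radius $r$ vertically downwards is lowest at radius $R_0$, and returns to height zero at radius $R_1$.

\section{Geometry of curves and graphs}
\subsection{The distance from the boundary}
\begin{defin}
A compact set $K$ satisfies the \emph{local interior circle condition of radius $r$} if every $z\in\partial K$ lies on the boundary of a closed disc $D$ of radius $r$ such that $D\cap U\subset K$ for some neighborhood $U$ of $z$.
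\end{defin}
This follows from the usual interior circle condition, and it holds for smooth domains with $k<\coth r$. If $z$ is a point of $K$ nearest to $x\in\Omega$, then $z$ minimizes $\rho_x$ on $D$ locally, hence globally. Since the projection onto $D$ is continuous,
\begin{equation}\label{e:support}
d_K\le d_D\ \text{ near }x,\qquad d_K(x)=d_D(x).
\end{equation}

\begin{prop}\label{p:flow}
Let $K$ be bounded by a smooth Jordan curve $\gamma$ with $k\ge-1$. Then $d_K$ is smooth on $\Omega$. If $x\in\Omega$ has nearest point $z\in\gamma$, then
\[
\Delta d_K(x)=(J_{k(z)}'/J_{k(z)})(d_K(x)),
\]
and the right hand side is increasing in $k(z)$. Moreover there is an open horodisc $H_x\subset\Omega$ such that the signed distance $b_x$ from $\partial H_x$, positive in $H_x$, satisfies $b_x\le d_K$ and $b_x(x)=d_K(x)$.
\end{prop}
\begin{proof}
The outer normal exponential map $E(z,t)$ has Jacobian $J_{k(z)}(t)\ge e^{-t}$. Attach $\gamma\times[0,\infty)$ to $K$ and extend $E$ by the identity of $K$. We get a proper local homeomorphism to $\hp$, hence a homeomorphism. Therefore $d_K(E(z,t))=t$, which gives the smoothness and the formula. We have $\partial_k(J_k'/J_k)=J_k^{-2}>0$. Finally, the open discs of center $E(z,t)$ and radius $t$ lie in $\Omega$, and we let $H_x$ be their union.
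\end{proof}

\subsection{Level curves of steep graphs}
The next statement is a version of the theory of divergence lines \cite{M}. For us it is important that the limit curves are complete: they cannot end on the boundary.

\begin{prop}\label{p:level}
Let $u_j$ solve {\rm(D)} outside compact sets $K_j$. Suppose that $x_j\to x$, $|u_j(x_j)|\ge\eps>0$ and $|\nabla u_j(x_j)|\to\infty$. Then the level curves of $u_j$ through $x_j$ contain arcs centered at $x_j$, free of critical points, a subsequence of which converges in $C^1_{\rm loc}$ to a complete curve of constant geodesic curvature $a$ through $x$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the graph of $u=u_j$ and $\nu=(1+|\nabla u|^2)^{-1/2}$. This is a positive Jacobi function, so $\Sigma$ is stable. Points with $|u|\ge\eps$ have distance at least $\eps$ from $\partial\Sigma$. By the curvature estimate, near these points $\Sigma$ is a graph of uniform size over its tangent plane, with uniform bounds on all derivatives. Harnack's inequality and the interior estimates for the Jacobi equation give
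\[
|\nabla^\Sigma\nu|\le C_\eps\,\nu\qquad\text{where }|u|\ge\eps .
\]
Hence $\nu\le\nu(x_j)e^{C_\eps|s|}$ at arclength $s$ along the level curve. So, on any bounded interval of $s$, this curve is defined and regular for large $j$, and $\nu\to0$ uniformly on it.

Put $n=\nabla u/|\nabla u|$ and $w=\sqrt{1-\nu^2}$. The equation reads $a=w\operatorname{div}n+n(w)$. The lift of $n$ to $\Sigma$ has length $1/\nu$, so $|n(w)|\le|\nabla^\Sigma\nu|/w\to0$. Thus the curvature $\operatorname{div}n$ of the level curve tends to $a$, locally uniformly in $s$.
\end{proof}

\subsection{Corners}
A \emph{corner} of a convex body is a boundary point where the tangent cone has opening less than $\pi$.

\begin{prop}\label{p:corner}
Let $z$ be a corner of a convex body $P$, and let $c>0$. There is $\eps>0$ with the following property. If $K$ is a convex body within Hausdorff distance $\eps$ of $P$, then no continuous function $u$ on $B(z,c)$, of class $C^2$ outside $K$, satisfies
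\[
u=0\text{ on }K,\qquad u\ge c\,d_K,\qquad Q(u)\le1\text{ outside }K .
\]
\end{prop}
\begin{proof}
Suppose that such functions $u_i$ exist for bodies $K_i\to P$. Take normal coordinates $(x,y)$ at $z$, and let $t$ be the height. Dilate $\hp\times\R$ about $(z,0)$ by factors tending to infinity so slowly that the dilated $K_i$ converge to the tangent cone of $P$. We may write this cone as $W=\{x\ge\mu|y|\}$ with $\mu>0$. The dilated metrics converge smoothly to the Euclidean one. Let $F_i$ be the dilated epigraph of $u_i$. All limit points of the $F_i$ lie in the cone
\[
\mathcal C=\{t\ge c\dist((x,y),W)\},
\]
and every point of the positive $t$ axis is a limit of points of $F_i$.

The linear function $\lambda=x+2t/c$ is positive on $\mathcal C\setminus\{0\}$, so $\mathcal C_1=\mathcal C\cap\{\lambda=1\}$ is compact. On $\{\lambda>0\}$ put
\[
\phi=\frac{2t}{c\lambda}+\frac{\mu^2y^2}{2\lambda^2},\qquad \Phi=\phi-\eta(\log\lambda)^2\qquad(\eta>0).
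\]
The function $\phi$ is homogeneous of degree zero. It is at most $\frac12$ on $\mathcal C\cap\{t=0\}$ and equals $1$ on the $t$ axis. It has no critical points, and its sublevel sets are convex cones over parabolic regions. Hence $\operatorname{div}(\nabla\phi/|\nabla\phi|)>0$ in the Euclidean metric.

The set $Z=\{X\in\mathcal C\setminus\{0\}:\Phi(X)\ge0\}$ is compact, and $\eta|\log\lambda|\le C\sqrt\eta$ on it. So for $X\in Z$ the function $Y\mapsto\Phi(\lambda(X)Y)$ differs from $\phi$, near $\mathcal C_1$, by a constant plus a term which is $O(\sqrt\eta)$ in $C^2$. We can therefore fix $\eta$ so that
\begin{equation}\label{e:mc}
\nabla\Phi\ne0,\qquad \operatorname{div}(\nabla\Phi/|\nabla\Phi|)>0\qquad\text{on }Z .
\end{equation}

Let $V\subset\{\lambda>0\}$ be a compact neighborhood of $Z$, and let $X_i$ maximize $\Phi$ on $F_i\cap V$. A subsequence converges to a point $X\in\mathcal C$ with $\Phi(X)\ge\Phi(0,0,c/2)=1$. Thus $X\in Z$ and $t(X)>0$. For large $i$, the point $X_i$ is then interior to $V$ and lies on the part of the graph over the complement of $K_i$. Near $X_i$ the epigraph is contained in $\{\Phi\le\Phi(X_i)\}$. So the mean curvature of the dilated graph at $X_i$ is at least that of the level surface of $\Phi$, which has a positive limit by \eqref{e:mc}. But it is at most $o(1)$, because $Q(u_i)\le1$ before the dilation.
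\end{proof}

\section{Existence results}
All the solutions of this section come from Proposition \ref{p:perron}, so they are smooth up to the boundary when $K$ is smooth.

\begin{teor}\label{t:annulus}
Let $h\in(0,\frac12]$ and $r>0$. Let $K$ be a compact set satisfying the local interior circle condition of radius $r$, with $B(o,r)\subset K\subset B(o,R)$. Assume that
\[
R<R_0,\qquad\text{or that}\qquad h<\tfrac12\ \text{ and }\ R<R_1-\frac2{1-4h^2}.
\]
Then {\rm(E)} has a solution.
\end{teor}
\begin{proof}
Write $\rho=\rho_o$ and $f=f_{\coth r,-\theta}$ with $0<\theta<1$, and let $\delta,\delta^*$ refer to $f$. Put $R'=r+\delta$ in the first case and $R'=r+\delta^*-2/(1-a^2)$ in the second. We take $\theta$ so close to $1$ that $R<R'$. Define
\[
\underline u=\max\big\{f(\min\{d_K,\delta\}),\ f(\rho-r)\big\}.
\]
The second term is a solution on $\Omega$, and is at least $f(\delta)$. At a point where the first term is strictly larger we therefore have $d_K<\delta$. Since $f$ decreases on $[0,\delta]$, \eqref{e:support} shows that the solution $f(d_D)$ touches $\underline u$ from below there. So $\underline u$ is a subsolution. It is nonpositive for $\rho\le r+\delta^*$, and $\underline u\ge f(d_K)\ge-Cd_K$ near $K$.

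Let $\overline u=0$ for $\rho\le R'$ and $\overline u=f_{\coth R',0}(\rho-R')$ for $\rho\ge R'$. The last expression continues as a nonnegative solution slightly inside the circle $\rho=R'$, so $\overline u$ is a supersolution. It remains to check that $f(\rho-r)\le\overline u$ for $\rho\ge r+\delta^*$.

In the first case \eqref{e:rot} gives $\overline u=f(\rho-r)-f(\delta)$ for $\rho\ge R'$, and $f(\delta)<0$. In the second case \eqref{e:rot} gives $w_{\coth r,-\theta}<a$ and
\[
0\le a-w_{\coth R',0}(\rho-R')\le a\,\frac{\cosh R'}{\cosh\rho}\le2a\,e^{R'-\rho}.
\]
Since $g$ is convex on $[0,1)$ and $ag'(a)=g(a)/(1-a^2)$, we get
\[
\overline u\ge g(a)\Big(\rho-R'-\frac2{1-a^2}\Big)=g(a)(\rho-r-\delta^*)\ge f(\rho-r).\qedhere
\]
\end{proof}

\begin{rem}
An $r$-admissible curve of \cite{CS} satisfies the interior circle condition of radius $r$, surrounds $o$, and lies in an annulus $r\le\rho_o\le r+\xi$ with $\xi\le(R_0-r)/2$. So the first case already contains the main theorem of \cite{CS}. Theorem \ref{t:examples} shows that the statement fails for $R>R_1+2r$. Since $R_1>R_0\to\infty$ as $h\to0$, the second bound is asymptotically optimal for fixed $r$, with a bounded additive error.
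\end{rem}

We now turn to curves of arbitrary size.

\begin{teor}\label{t:pinch}
Let $h\in(0,\frac12]$, $-1<\kappa_1\le\kappa_2<+\infty$ and $\kappa_2>1$. Define $\delta>0$ by $\sinh\delta+\kappa_2\cosh\delta=\kappa_2+\frac1{2h}$, and assume that
\begin{equation}\label{e:pinch}
\frac{\sinh\delta+\kappa_1\cosh\delta}{1+\kappa_1}>\frac{\kappa_2-\frac1{2h}}{1+\kappa_2}.
\end{equation}
Then {\rm(E)} has a solution for every smooth Jordan curve with $\kappa_1\le k\le\kappa_2$. Condition \eqref{e:pinch} holds when $(\kappa_1,\kappa_2)$ is $(-\frac14,\frac1h)$, $(0,\frac3{2h})$ or $(1,\frac3h)$.
\end{teor}
\begin{proof}
Write $J_i=J_{\kappa_i}$. Take $\theta<1$ close to $1$, and let $\delta_\theta$ be given by \eqref{e:delta} with $\kappa=\kappa_2$. By \eqref{e:pinch},
\[
B_1:=\frac{aJ_1'(\delta_\theta)}{1+\kappa_1}>B_2:=\frac{a\kappa_2-\theta}{1+\kappa_2}.
\]
Put $w_2=w_{\kappa_2,\theta}$ and
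\[
w_1=w_{\kappa_2,-\theta}\ \text{ on }[0,\delta_\theta],\qquad w_1=a\,\frac{J_1'-J_1'(\delta_\theta)}{J_1}\ \text{ on }[\delta_\theta,\infty).
\]
Both pieces vanish at $\delta_\theta$ with derivative $a$. So $w_1$ is $C^1$, negative before $\delta_\theta$ and positive after.

We claim that $w_1\le w_2$. This is clear on $[0,\delta_\theta]$, since $w_2>0$. For $t\ge\delta_\theta$ set $q_i=(\kappa_i-1)/(\kappa_i+1)$. Then
\[
w_i(t)=\frac{a(1+q_ie^{-2t})-2B_ie^{-t}}{1-q_ie^{-2t}}\qquad(i=1,2).
\]
The numerators are nonnegative, $q_1\le q_2<1$ and $B_1>B_2$, so the claim follows. In particular $|w_1|<1$.

By Proposition \ref{p:flow}, $J_1'/J_1\le\Delta d_K\le J_2'/J_2$. Formula \eqref{e:Q} and the signs of $w_1,w_2$ show that
\[
\underline u=\int_0^{d_K}g(w_1),\qquad \overline u=\int_0^{d_K}g(w_2)
\]
are a subsolution and a supersolution. Since $w_1\to a$ at infinity, Proposition \ref{p:perron} applies.

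For the last assertion put $x=a\kappa_2$ and $N=x+1+\sqrt{2x+1+a^2}$. Then $e^\delta=N/(x+a)$, and \eqref{e:pinch} becomes
\[
N+q_1(x+a)^2/N>2(x-1).
\]
If $q_1\le0$, the left side is at least $N_0+q_1(x+1)^2/N_0$, where $N_0=x+1+\sqrt{2x+1}$. For $(x,q_1)=(2,-\frac53)$, $(3,-1)$, $(6,0)$ this number exceeds $2.3$, $4.2$, $10.6$ respectively, which is enough.
\end{proof}

\begin{rem}
The theorem applies to every outer parallel curve, at distance at least $\operatorname{artanh}(2h/3)$, of every smooth convex curve.
\end{rem}

When $k=-1$ is allowed, the profile $w_1$ above reaches the value $1$ at a finite distance. The limiting case therefore needs a different subsolution.

\begin{teor}\label{t:limit}
For every $\kappa>1$ there is $h_0>0$ such that, if $0<h\le h_0$, problem {\rm(E)} has a solution for every smooth Jordan curve with $-1\le k\le\kappa$.
\end{teor}
\begin{proof}
All constants below depend only on $\kappa$. We assume $a\le1/(4\kappa)$, and denote by $L$ the convex hull of $K$.

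\emph{The supersolution.} As in the previous proof, $\overline u=f_{\kappa,1/2}(d_K)$ is a supersolution. We have $w_{\kappa,1/2}\ge a+1/(4J_\kappa)$ and $g'\ge1$. Hence there is a constant $m>0$ with $f_{\kappa,1/2}(t)\ge g(a)t+m$ for $t\ge1$.

\emph{A subsolution far from $L$.} Choose $s_0\ge2$ with $4e^{-s_0}\le m$. For $t>\operatorname{artanh}a$ put
\[
\omega(t)=\frac{a\sinh t+\sqrt{1-a^2}}{\cosh t}\in(0,1),\qquad \sigma(t)=\int_{s_0}^tg(\omega).
\]
The function $1-\omega$ has a double zero at $\operatorname{artanh}a$, so $\sigma$ increases from $-\infty$ to $+\infty$. We set $\sigma=-\infty$ for $t\le\operatorname{artanh}a$. Since $\omega'+\omega\tanh t=a$, the function $\sigma(d_\Pi)$ is a solution for each half-plane $\Pi$. Taking supporting half-planes of $L$, we see that $\sigma(d_L)$ is a subsolution where it is finite. For $t\ge2$ we have $\omega\le a+2e^{-t}<\frac35$, so $g(\omega)\le g(a)+4e^{-t}$. Hence $\sigma\le f_{\kappa,1/2}$, and $\sigma(d_L)\le\overline u$.

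\emph{A smoothing of the distance.} Let $G=\{x\in\Omega:d_L(x)<s_0+1\}$, and let $d^*$ be the distance from $\hp\setminus G$. Let $\tilde d$ be the convolution of $d_K$ with a fixed smooth radial probability kernel supported in the unit disc. Then $0\le\tilde d\le d_K+1$ and $|\nabla\tilde d|+|\nabla^2\tilde d|\le C$. We claim that there is a constant $s_1\geq3$ such that
\begin{equation}\label{e:deep}
\Delta\tilde d(x)\le-\tfrac12\qquad\text{if }d^*(x)\ge s_1 .
\end{equation}
The convolution commutes with $\Delta$, and $\Delta b_x=-1$. So it is enough to show that $d_K-b_x$ is uniformly small on $B(x,1)$ when $d^*(x)$ is large.

Let $y\in B(x,1)$, and let $\alpha\in[0,\pi]$ be the angle at $x$ between the ideal centers of $H_x$ and $H_y$. Since $b_y(x)\le b_x(x)$,
\[
0\le d_K(y)-b_x(y)\le[b_y(y)-b_y(x)]-[b_x(y)-b_x(x)]\le C\alpha .
\]
The last inequality holds because a Busemann function normalized at $x$ depends smoothly on the direction of its center.

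The point $x$ belongs to $H_x\cap H_y$, so the rays from $x$ to the two centers miss $K$. Suppose $\alpha>0$. As $K$ is connected, it misses an open sector of vertex $x$ and angle $\alpha$. This sector contains an open half-plane at distance $\operatorname{arccosh}(1/\sin\frac\alpha2)$ from $x$, and that half-plane misses $L$. Therefore
\[
d^*(x)\le\operatorname{arccosh}(1/\sin\tfrac\alpha2)+s_0+1 .
\]
So $\alpha$ is small when $d^*(x)$ is large, which proves \eqref{e:deep}.

\emph{A subsolution on $G$.} The complement of $G$ is the union of $K$ and of a family of half-planes. Hence at each point of $G$ the function $d^*$ is touched from above by a smooth distance function $s$ with $|\nabla^2s|\le\kappa$. Put $N=\kappa+1$ and $\chi(t)=1-e^{-Nt}$. Then $\Delta\chi(s)\le-Ne^{-Ns}$, and the same holds for $s=d_K$.

By \eqref{e:deep}, if the constants $A_1,A_2$ are large, the functions
\[
\tau_1=\tilde d+A_1\chi(d^*)\ \text{ on }G,\qquad \tau_2=A_2\chi(d_K)\ \text{ on }\{0<d_K\le1\}
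\]
are touched from above at every point by a smooth $\varphi$ with $\Delta\varphi\le-\frac12$ and $|\nabla\varphi|+|\nabla^2\varphi|\le C$ at that point. We also require $A_2\chi(1)>2+A_1$, so that $\tau_1<\tau_2$ where $d_K=1$. Let $\tau=\min\{\tau_1,\tau_2\}$ where $d_K\le1$, and $\tau=\tau_1$ on the rest of $G$. Then $\tau$ is continuous, has the same touching property, and satisfies $0\le\tau\le Cd_K$. For small $a$,
\[
Q(-4a\varphi)\ge2a-Ca^3>a,
\]
so $-4a\tau$ is a subsolution on $G$.

Finally let $\underline u=\max\{-4a\tau,\sigma(d_L)\}$ on $G$, and $\underline u=\sigma(d_L)$ on $\Omega\setminus G$. This function equals $-4a\tau$ near $K$, and equals $\sigma(d_L)$ where $d_L\ge s_0$. It is a subsolution below $\overline u$, and Proposition \ref{p:perron} applies.
\end{proof}

\section{Non existence results}
\subsection{Domains with a deep pocket}
The half catenoid with neck of radius $\eta$ has height
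\[
\ell(\eta)=\int_\eta^\infty g\Big(\frac{\sinh\eta}{\sinh\rho}\Big)d\rho=\int_1^\infty\frac{\sinh\eta\;ds}{\sqrt{s^2-1}\,\sqrt{1+s^2\sinh^2\eta}} .
\]
Thus $\ell\le\pi/2$, and $\ell(\eta)\to0$ as $\eta\to0$.

\begin{prop}\label{p:pocket}
Let $u$ solve {\rm(D)}, and let $U$ be a bounded component of $\Omega\setminus B(p,\eta)$. Then $u\le\ell(\eta)$ on $\overline U$.
\end{prop}
\begin{proof}
The function $v=\int_{\rho_p}^\infty g(\sinh\eta/\sinh\rho)\,d\rho$ satisfies $0<v\le\ell(\eta)$ and $Q(v)=0<Q(u)$. So a positive maximum of $u-v$ on $\overline U$ can lie neither in $U$ nor on $\partial K$. Nor can it lie on $\Omega\cap\partial B(p,\eta)$, where $u$ is smooth and the radial derivative of $v$ is $-\infty$.
\end{proof}

\begin{teor}\label{t:examples}
Let $h\in(0,\frac12]$.
\begin{enumerate}
\item If $r>0$ and $R>R_1+2r$, there is a compact union $K$ of discs of radius $r$, with $B(o,r)\subset K\subset B(o,R)$ and $\Omega$ connected, for which {\rm(D)} has no solution.
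\item For every $\eps>0$ there is a smooth Jordan curve with $|k|<1+\eps$ for which {\rm(D)} has no solution.
\end{enumerate}
\end{teor}
\begin{proof}
1. On the circle $\rho_o=R-r$ take a chord of length $2r+2\eta$, with midpoint $p$. Let $K$ be the union of $B(o,r)$ and of the discs of radius $r$ centered on the longer arc cut by the chord. These discs form a ring with a narrow gap, and $B(p,\eta)$ closes the gap. Put $R'=R-2r$. For small $\eta$ the disc $B(p,\eta)$ misses $B(o,R')$. By Proposition \ref{p:pocket}, a solution would satisfy $u\le\ell(\eta)$ on the circle $\rho_o=R'$.

Since $R'>R_1$, there is $m>0$ such that, for all $r'>r$ close to $r$, the solution $v=f_{\coth r',-1}(\rho_o-r')$ is at least $m$ on that circle. On the annulus $r'\le\rho_o\le R'$ the maximum of $u-v$ is not attained on the inner circle, where $v$ has radial derivative $-\infty$. So it is attained on the outer one, and $u\le\ell(\eta)-m$ on $\rho_o=r'$. If $\ell(\eta)<m$, letting $r'\to r$ contradicts the boundary condition.

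2. Let $w$ and $F$ be the functions $w_{0,-1}$ and $f_{0,-1}$ formed with $a/2$ in place of $a$. Choose $T$ such that $\coth T<1+\eps$ and $F\ge1$ on $[2T-1,\infty)$. We use Fermi coordinates $(x,s)$, in which the metric is $\cosh^2\!s\,dx^2+ds^2$.

For a large $X$ consider the four arcs $s=-2T,0,2T,4T$, $|x|\le X$. Join them in $\{x\ge X\}$ by the semicircles of center $(X,T)$ and radii $T$ and $3T$. Join them in $\{x\le-X\}$ by the semicircles of radius $T$ and centers $(-X,-T)$ and $(-X,3T)$. We obtain a U shaped $C^1$ Jordan curve with $|k|\le\coth T$. We smooth it very near the junctions, keeping $|k|<1+\eps$.

The channel $0<s<2T$ is outside the curve, and the disc of center $(-X,T)$ and radius $T+1$ closes its mouth. By Proposition \ref{p:pocket}, a solution would satisfy $u\le\pi/2$ on the rectangles
\[
\mathcal R_\eta=\{|x|\le X/2,\ \eta\le s\le2T\},\qquad 0<\eta<a/4 .
\]
Let $v=F(s-\eta)+\psi(x)$, where $\psi=(\frac\pi2+1-\min F)\,4x^2/X^2$. Writing $w=w(s-\eta)$ and $Z^2=1+(1-w^2)\psi'^2/\cosh^2s$, we have
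\[
Q(v)=\frac1{\cosh s}\,\partial_s\Big(\frac{w\cosh s}Z\Big)+\frac{\sqrt{1-w^2}}{\cosh^2s}\,\partial_x\Big(\frac{\psi'}Z\Big).
\]
As $X\to\infty$ this tends to $w'+w\tanh s\le a/2+\eta$, uniformly on $\mathcal R_\eta$ and in $\eta$. Fix $X$ so that $Q(v)<a$.

The maximum of $u-v$ on $\mathcal R_\eta$ is then not interior. It is not on $s=\eta$, where $\partial_sv=-\infty$. On the other three sides $u-v\le-1$. Hence $u(0,\eta)\le-1$ for all small $\eta$, which contradicts $u(0,0)=0$.
\end{proof}

\subsection{Convex curves}
A convex body is called horosphere convex if it is an intersection of closed horodiscs.

\begin{teor}\label{t:generic}
Let $h\in(0,\frac12]$. Consider the space of convex bodies of $\hp$, or that of horosphere convex bodies, with the Hausdorff distance. In either space the bodies for which {\rm(D)} has a solution form a nowhere dense set.

Moreover, given a circle of curvature $\kappa_0$ and $\eps>0$, there are real analytic Jordan curves with $k>\kappa_0-\eps$, arbitrarily $C^1$ close to the circle, for which {\rm(D)} has no solution.
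\end{teor}
\begin{proof}
Let $K_0$ be a body of the given space. Arbitrarily near $K_0$ we will find a body having a neighborhood in which (D) is never solvable. We only intersect with discs, so we remain in the same space.

\medskip\noindent\emph{Step 1: construction.}
Take $o$ interior to $K_0$, and $D=B(o,R)$ with $R$ slightly less than $\max_{K_0}\rho_o$. Fix $R<R'<R''$. Choose two nearby points $p,q$ on an arc of $\partial D$ interior to $K_0$. Let $D'$ be the disc of radius $R'$ with $p,q\in\partial D'$ which cuts a thin lune off $D$. The body $P=K_0\cap D\cap D'$ is as close to $K_0$ as we wish.

Call \emph{free} a complete curve of constant geodesic curvature $a$ which misses the interior of $P$. If $p$ and $q$ are close enough, a free curve through $p$ and a free curve through $q$ cross transversally. Indeed, both are almost tangent to $\partial D'$ at these points. In polar coordinates $(\rho,\vartheta)$ about the center of $D'$, they therefore contain graphs $\rho=\rho_1(\vartheta)$ and $\rho=\rho_2(\vartheta)$ over $[\vartheta_p,\vartheta_q]$, with $\rho_i\ge R'$. Since $a\le1$ and circles have curvature greater than $1$, neither $\rho_i$ has an interior maximum. Hence
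\[
\rho_1(\vartheta_p)=R'<\rho_2(\vartheta_p),\qquad \rho_2(\vartheta_q)=R'<\rho_1(\vartheta_q).
\]
So the curves cross. The crossing is transversal, because in the disc model they are arcs of Euclidean circles or lines.

By compactness there is $\beta>0$ such that every free curve meeting $B(p,\beta)$ crosses transversally every free curve meeting $B(q,\beta)$. Let $v=f_{\coth R,0}(\rho_o-R)$, continued across $\partial D$, and let $v'$ be the corresponding solution for $D'$. We take $\beta$ so small that on the two discs $B(p,\beta)$ and $B(q,\beta)$, which we assume disjoint, the following holds: $P$ coincides with $D\cap D'$, and $v,v'$ are analytic with zero sets $\partial D,\partial D'$. Note that $\nabla v=0$ on $\partial D$ and $\nabla v'=0$ on $\partial D'$.

Cut finitely many small disjoint lunes off $P$ by discs of radius $R''$. In this way we obtain bodies $P_j\to P$ such that each point of $\partial P\cap(B(p,\beta)\cup B(q,\beta))$ is within $1/j$ of one of the new corners. Choose $\eps_j\le1/j$ so that Proposition \ref{p:corner} holds at all these corners with $c=1/j$.

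We claim that, for large $j$, (D) is solvable for no convex body within $\eps_j$ of $P_j$. This proves the first assertion. Suppose instead that along a subsequence there are such bodies $K_j$ with solutions $u_j$. We extend $u_j$ by zero on $K_j$.

\medskip\noindent\emph{Step 2: convergence up to the boundary.}
After passing to a subsequence, one of the discs $B=B(z,\beta)$, $z\in\{p,q\}$, has the following property: for every $\eps>0$ there is $C_\eps$, independent of $j$, with
\[
|\nabla u_j|\le C_\eps\quad\text{on }B\cap\{|u_j|\ge\eps\}.
\]
Otherwise we apply Proposition \ref{p:level} twice, along nested subsequences. We get level curves converging to a curve which meets $B(p,\beta)$ and to one which meets $B(q,\beta)$. The limits are free, because the level curves miss $K_j$ and $K_j\to P$. So for large $j$ two regular level curves of $u_j$ cross transversally, which is impossible.

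It follows that $|u_j(x)-u_j(y)|\le2\eps+C_\eps\dist(x,y)$ on $B$. Hence a subsequence converges uniformly on $B$ to a continuous function $u$ vanishing on $P$. By the interior gradient estimate, $Q(u)=a$ in $\operatorname{int}B\setminus P$.

\medskip\noindent\emph{Step 3: the normal derivative of $u$ vanishes in a weak sense.}
Let $y\in\partial P\cap\operatorname{int}B$, $y\ne z$, and let $n$ be the outer normal of $P$ at $y$. We show that there is no smooth $\varphi$ with
\begin{equation}\label{e:touch}
\varphi(y)=0,\qquad\partial_n\varphi(y)>0,\qquad\varphi\le u\ \text{ outside $P$, near }y .
\end{equation}
We only use $|Q(u_j)|\le1$, so the same will hold for $-u$.

Assume \eqref{e:touch}. Along $\partial P$ the function $\varphi$ has a local maximum at $y$, so $\nabla\varphi(y)$ is a positive multiple of $n$. By Taylor's formula there are $c\in(0,\frac1{10}]$ and $C>0$ with
\[
u\ge2c\,d_P-C\rho_y^2
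\]
on a disc $B(y,\eta)\subset B$. Put $A=20C+4$ and decrease $\eta$ so that $A\eta\le c$. For $x_0$ near $y$ consider
\[
\psi=c\,d_{K_j}+A\,d_{K_j}^2-2C\rho_{x_0}^2 .
\]
As $j\to\infty$ and $x_0\to y$, this function converges uniformly on $\partial B(y,\eta)$ to a limit not exceeding $u-C\eta^2$. Hence there is $\eta'\in(0,\eta)$ such that $\psi<u_j$ on $\partial B(y,\eta)$ for all $x_0\in B(y,\eta')$ and all large $j$. Also $\psi\le0=u_j$ on $K_j$.

Suppose that $\psi-u_j$ has a positive maximum on $B(y,\eta)$. It is attained at an interior point $x\notin K_j$. In $\psi$, replace $d_{K_j}$ by the distance $s$ from the supporting half-plane of $K_j$ for which $s(x)=d_{K_j}(x)$. The resulting smooth function $\tilde\psi$ touches $\psi$ from below at $x$, so $Q(\tilde\psi)(x)\le Q(u_j)(x)\le1$.

On the other hand $s$ and $\rho_{x_0}$ are at most $2\eta$ for large $j$, so $|\nabla\tilde\psi|\le c+4A\eta+8C\eta<1$. The coefficient matrix of $Q$ at $\tilde\psi$ thus has eigenvalues in $[\frac14,1]$. The functions $s$ and $\rho_{x_0}^2$ are convex, and $\Delta\rho_{x_0}^2\le5$. Hence $Q(\tilde\psi)(x)\ge A/2-10C=2$, a contradiction.

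So $\psi\le u_j$. Evaluating at $x_0$, we find $u_j\ge c\,d_{K_j}$ on $B(y,\eta')$ for all large $j$. But $P_j$ has one of the chosen corners within $1/j$ of $y$, so this contradicts the choice of $\eps_j$.

\medskip\noindent\emph{Step 4: identification of $u$.}
Let $U\subset B$ be a small open disc, centered on $\partial D\cap\partial P$, in whose closure $P$ coincides with $D$. Let $\tilde u$ be equal to $v$ on $\overline U\cap D$ and to $u$ on $\overline U\setminus D$. This function is continuous. Let $\hat u$ be the solution on $U$ with the same boundary values.

Suppose that $m=\max(\hat u-\tilde u)>0$. By the strong maximum principle on the two components of $U\setminus\partial D$, the maximum is attained only at points $y\in U\cap\partial D$. Hopf's lemma on the side of $D$ gives $\partial_n\hat u(y)>\partial_nv(y)=0$. Then $\varphi=\hat u-m$ satisfies \eqref{e:touch}, which is impossible. In the same way, if $m=\max(\tilde u-\hat u)>0$, then $\varphi=-\hat u-m$ contradicts Step 3 for $-u$.

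Thus $\tilde u=\hat u$ is analytic, and $u=v$ on $U\setminus D$. Likewise $u=v'$ on an open set adjacent to $\partial D'$. The set $\operatorname{int}B\setminus P$ is connected, so by analyticity $v=u=v'$ on it, and then $v=v'$ on $B$. This is absurd, since $v$ and $v'$ have different zero sets. The claim of Step 1 is proved.

\medskip\noindent\emph{Step 5: analytic curves.}
Let $K_0$ be the disc bounded by the given circle and $o$ its center. Choose the radii so that $\coth R''>\kappa_0-\eps$, and fix a large $j$. Then $P_j$ is a finite intersection of discs $B(p_i,r_i)$ with $r_i\le R''$. The function
\[
G_N=\Big(\sum_i\Big(\frac{\cosh\rho_{p_i}}{\cosh r_i}\Big)^N\Big)^{1/N}
\]
is real analytic. The Hessian of $\cosh\rho_{p_i}$ is $\cosh\rho_{p_i}$ times the metric. Convexity and homogeneity of the $\ell^N$ norm therefore give $\nabla^2G_N\ge G_N\langle\cdot,\cdot\rangle$, and $|\nabla G_N|\le G_N\tanh R''$ on $P_j$. So for large $N$ the set $\{G_N\le1\}\subset P_j$ is bounded by an analytic Jordan curve with $k\ge\coth R''$. These sets converge to $P_j$, so (D) has no solution for them when $N$ is large. Finally, convex curves which converge to a circle in the Hausdorff distance converge to it in $C^1$.
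\end{proof}

\begin{rem}
These curves can be taken horosphere convex and contained in an arbitrarily thin annulus around a given circle. So the interior circle condition in the theorem of \cite{CS} cannot be dropped, whereas convexity and deformability can.
\end{rem}

We can now say exactly which curvature bounds guarantee the existence of an end for small $h$. Every smooth Jordan curve has a point where $k>1$, so only $\kappa_2>1$ is of interest.

\begin{teor}\label{t:main}
Let $-\infty\le\kappa_1<\kappa_2\le+\infty$ with $\kappa_2>1$, and let $\Gamma$ be the class of smooth Jordan curves with $\kappa_1\le k\le\kappa_2$. The following are equivalent.
\begin{enumerate}
\item $\kappa_1\ge-1$ and $\kappa_2<+\infty$.
\item There is $h_0>0$ such that {\rm(E)} has a solution in $C^\infty(\overline\Omega)$ for every $h\in(0,h_0]$ and every curve of $\Gamma$.
\item There is $h\in(0,\frac12]$ such that {\rm(D)} has a solution for every curve of $\Gamma$.
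\end{enumerate}
\end{teor}
\begin{proof}
The first statement implies the second by Theorem \ref{t:limit}, and the second clearly implies the third. If $\kappa_1<-1$, the third fails by part 2 of Theorem \ref{t:examples}. If $\kappa_2=+\infty$, it fails by Theorem \ref{t:generic}, applied to a circle of curvature greater than $\kappa_1$.
\end{proof}

\end{document}
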